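\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\avl}{\mathfrak{S}}
\newcommand{\mps}{\mathfrak{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dff}[1]{\textsc{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Morse-Theoretic and Algebraic Perspective\\ on Multipartiteness:\\
the Exact Size of Absolutely Entangled Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

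\begin{document}

\maketitle

\begin{abstract}
Raptis and Zapatrin proposed that the subsystems of a quantum system be
created by declaring its available states to be product. We determine
exactly how many pure states can always be so declared. If the largest
subsystem has dimension $d$, the number is $d+2$, whatever the number and
size of the other subsystems. The only exception is the known case
$\C^d\otimes\C^2$, where it is $d+1$. This fixes the minimal size of an
absolutely entangled set for every multipartition and answers questions of
Lovitz, of Cai et al.\ and of Yu et al. We also show that two mixed states
can be absolutely entangled, and that every irreducible set of faithful
states determines a unique finest tensor product structure.
\end{abstract}

\section{Prolegomena cum Main Result}\label{sproleg}

A Hilbert space does not come divided into subsystems. It carries a
continuum of tensor product structures, and the choice among them has to be
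made by what can be prepared and measured \cite{zanardi,zll}. Raptis and
Zapatrin \cite{rz} proposed to let the \emph{available states} make this
choice. One declares them to be product, and then takes the finest
structure consistent with the declaration, whose constituents they call
loci. Their scheme leaves two things undecided: when the declaration can be
honoured by subsystems of prescribed dimensions, and when the finest
structure is a genuine tensor factorization.

The first problem has since been studied quantitatively. Fix local
dimensions $\dd=(d_1,\dots,d_k)$ with $k\ge2$ and
$d=d_1\ge\dots\ge d_k\ge2$, and let $\hhh$ have dimension
$D=d_1\cdots d_k$. A set of states on $\hhh$ is \dff{absolutely entangled}
of type $\dd$ if no unitary
$\hhh\to\C^{d_1}\otimes\dots\otimes\C^{d_k}$ makes all of them fully
separable \cite{cai,yu}. Let $\nu(\dd)$ be the least size of such a set of
pure states. The best bounds we know of are due to Lovitz \cite{lovitz},
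Cai et al.\ \cite{cai} and Yu et al.\ \cite{yu}:
\begin{equation}\label{eknown}
d+2\;\le\;\nu(\dd)\;\le\;\min\Bigl\{\,2+\sum_l(d_l-1),\;2d+1\Bigr\}.
\end{equation}
They meet only for $\dd=(d,2)$. For two $d$-level systems they leave the
whole range from $d+2$ to $2d$. Closing the gap is posed as an open problem
in all three papers; see \cite{patra} for a recent account. We close it.

\begin{theorem}\label{tmain}
For every type $\dd$,
\[
\nu(\dd)=\begin{cases} d+2 & \text{if }\dd=(d,2),\\
d+3 & \text{otherwise.}\end{cases}
\]
Moreover, for every $N\ge\nu(\dd)$ there are $N$ pure states any $\nu(\dd)$
of which are absolutely entangled.
\end{theorem}

\noindent The second assertion was known for two qubits \cite{yu}. Apart
from the one exceptional type, the theorem may be summarized as follows:

\vskip 0.07in
\centerline{\emph{Only the largest subsystem counts; all the others
together are worth two states.}}

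\paragraph{Organization of the paper.} In Section \ref{sfew} we prove the
lower bound. Its core is a mountain pass argument which splits a qubit off
any linearly dependent family of vectors. In Section \ref{sprime} we show
that a generic family with two linear relations cannot be split at all, and
this completes Theorem \ref{tmain}. Section \ref{smixed} answers, in the
negative, the question of \cite{cai} whether the lower bound in
\eqref{eknown} holds for mixed states. In Section \ref{sloci} we turn to
the second problem left by \cite{rz} and recover the loci.

\section{Compoundness of few pure states}\label{sfew}

In this section we show that sufficiently small families of pure states can
always be made product. We first translate the problem into one about
matrices, and then solve it variationally.

\paragraph{Gram matrices.} Pure states are represented by nonzero vectors,
not necessarily normalized. Inner products are antilinear in the first
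argument, and \emph{positive} means positive semidefinite. The Gram matrix
$K_{ij}=\ip{\psi_i}{\psi_j}$ determines a family up to isometry, and its
kernel is the space of linear relations of the family. The Gram matrix of
$a_i\otimes b_i$ is the entrywise product, written $\circ$, of those of
$a_i$ and $b_i$. Hence a family in $\hhh$ can be made product of type $\dd$
if and only if
\begin{equation}\label{egram}
K=X_1\circ\dots\circ X_k\quad\text{with $X_l$ positive and }
\rank X_l\le d_l .
\end{equation}
This reformulation is Lovitz's \cite{lovitz}. Our lower bound rests on the
following statement.

\begin{theorem}\label{tsplit}
Let $N\ge3$. Every singular positive $N\times N$ matrix can be written as
$K=X\circ Y$ with $X,Y$ positive, $\rank X\le2$ and $\rank Y\le N-2$.
\end{theorem}

We shall find $X$ as a critical point of $\sum K_{ij}\log X_{ij}$. That
critical points of such functions on matrices of fixed rank give entrywise
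factorizations is the idea of maximum likelihood duality \cite{dr,hrs}.
That duality does not make the second factor positive semidefinite. We
shall deduce positivity from a bound on the Morse index.

\paragraph{Reduction to generic matrices.} The matrices admitting the
factorization are the Gram matrices of families $a_i\otimes b_i$ with
$a_i\in\C^{N-2}$ and unit vectors $b_i\in\C^2$. Since $\|a_i\|^2=K_{ii}$,
they form a closed set. It is therefore enough to treat a dense set of $K$.

So let $K$ be the Gram matrix of $N$ vectors in $\C^{N-1}$, any $N-1$ of
which are independent. Rescaling the vectors does not affect the problem,
so we may assume that they sum to zero. Put $N=n+1$ and use the indices
$0,\dots,n$. Then $K\1=0$, where $\1=(1,\dots,1)$, and $K$ is determined by
the block $(K_{ij})_{i,j\ge1}$, which is an arbitrary positive definite
matrix. Perturbing this block, we may also assume that
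\begin{equation}\label{egeneric}
\im K_{12}\ne0,\qquad
\kappa(I,J):=\sum_{i\in I,\,j\in J}K_{ij}\ne0
\end{equation}
for all disjoint nonempty sets of indices $I,J$. Indeed, $\kappa(I,J)$ is
the value of the Hermitian form $K$ on two nonzero vectors of $\C^N/\C\1$,
so it is a nonzero linear function of the block.

\paragraph{A closed form on configurations of qubits.} On the set of
$([b_0],\dots,[b_n])\in(\CP^1)^N$ with no two $b_i$ orthogonal, put
\[
\omega=\sum_{i,j=0}^nK_{ij}\,\mathrm{d}\log\ip{b_i}{b_j}.
\]
The rows and columns of $K$ sum to zero, so $\omega$ does not depend on the
representatives $b_i$. It is closed, and it is real because $K$ is
Hermitian.

Let $P\cong(\CP^1)^n$ be the compact manifold of all configurations with
$b_0=(1,0)$, and let $M\subset P$ be the open part where $\omega$ is
defined. Writing $b_i=(1,z_i)$ with $z_0=0$, we have
\[
M=\{z\in\C^n:\ 1+\bar z_iz_j\ne0\text{ for all }i,j\}.
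\]
This set is connected, being the complement of finitely many submanifolds
of real codimension two. Locally $\omega=\mathrm{d}F$, where
\begin{equation}\label{eF}
F(z)=\sum_{i,j=0}^nK_{ij}\log(1+\bar z_iz_j).
\end{equation}
The \dff{index} at a point is the number of negative eigenvalues of the
real Hessian of $F$ in these coordinates.

We record two facts. First,
$F=\sum_{i,j\ge1}K_{ij}\bar z_iz_j+O(\|z\|^4)$ near the origin, which is
thus a nondegenerate local minimum. Second, $\omega$ has a nonzero period.
Its integral over the small loop $z_1=1$, $z_2=-1+\epsilon e^{i\theta}$,
with all other coordinates zero, is $-4\pi\im K_{12}$.

\paragraph{Near orthogonal configurations.} Call a smooth vector field $v$
on an open subset of $P$ \dff{tame} if the derivatives along $v$ of the
functions $\log\bigl(|\ip{b_i}{b_j}|/\|b_i\|\|b_j\|\bigr)$, which are
defined on $M$, are bounded near every point of that subset. Tame fields
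can be glued by partitions of unity. The flow of a tame field on all of $P$
preserves $M$, since no overlap can reach zero in finite time.

\begin{lemma}\label{ltame}
There are a neighbourhood $O$ of $P\setminus M$ and a tame field $v_\infty$
on $O$ with $\omega(v_\infty)\ge1$ on $O\cap M$.
\end{lemma}

\begin{proof}
It suffices to construct such a field near each $x\in P\setminus M$. Choose
an orthonormal basis $e,f$ of $\C^2$ such that both $[e]$ and $[f]$ occur
in the configuration $x$. Let $I$ and $J$ be the sets of indices at which
they occur, and let $\kappa=\kappa(I,J)$. Near $x$ write $b_i=e+u_if$ for
$i\in I$ and $b_j=w_je+f$ for $j\in J$, so that
$\ip{b_i}{b_j}=\bar u_i+w_j$. Define $v$ by
\[
\dot u_i=u_i/\bar\kappa,\qquad \dot w_j=w_j/\kappa,
\]
with all the other points at rest. If $0\in I\cup J$, its coordinate is
zero and stays zero, so $v$ is tangent to $P$. Note that $v(x)=0$.

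For $(i,j)\in I\times J$ the derivative of $\log\ip{b_i}{b_j}$ along $v$ is
$1/\kappa$, and for the transposed pair it is $1/\bar\kappa$. Any other
pair which is orthogonal at $x$ has both indices outside $I\cup J$, so its
derivative is zero. For the remaining pairs the logarithm is smooth at $x$,
and its derivative tends to zero there. Thus $v$ is tame near $x$, and
$\omega(v)\to2$ at $x$.
\end{proof}

\paragraph{The mountain pass.} A mountain pass is expected to have index at
most one \cite{ar,hofer}. Since $F$ is multivalued and singular, we prove
what we need directly.

\begin{lemma}\label{lpass}
The form $\omega$ has a zero $z\ne0$ in $M$ of index at most one.
\end{lemma}

\begin{proof}
Suppose not. The origin is an isolated zero, so by Lemma \ref{ltame} the
other zeros form a compact set $C$. The index is at least two on an open
neighbourhood of $C$ in $M\setminus\{0\}$. Choose a smooth function $\chi$
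with compact support in that neighbourhood and equal to $1$ on an open set
$G\supset C$.

Regard $\omega$ as a map from $M$ to the real dual of $\C^n$. By Sard's
theorem it has arbitrarily small regular values $\ell$. Put
$\omega'=\omega-\mathrm{d}(\chi\ell)$. If $\ell$ is small, the zeros of
$\omega'$ other than the origin lie in $G$, where the Hessian is unchanged.
They are therefore nondegenerate, finite in number, and of index at least
two. We call them saddles.

Shrink $O$ so that it misses the support of $\chi$, and glue $v_\infty$ to
the Euclidean gradient field of $\omega'$. We obtain a tame field $v$ on
$P$ which equals that gradient near the zeros, and for which $\omega'(v)$
has a positive lower bound on $M$ outside any neighbourhood of the zeros.

On the universal cover $\widetilde M$ we have $\omega'=\mathrm{d}F'$ for a
single-valued function $F'$. Fix a lift $o$ of the origin, normalize
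$F'(o)=0$, and lift the flow of $-v$. Along each trajectory $F'$ decreases.
If it stays bounded below, the projected trajectory spends finite total
time outside any neighbourhood of the finitely many zeros. As its speed in
$P$ is bounded, it converges to one of them. Hence every trajectory in
$\widetilde M$ either converges to a critical point or has $F'\to-\infty$.

Let $B_1$ be the set of points flowing to $o$. Let $B_2$ be the set of
points whose trajectory enters $\{F'<0\}$ or converges to another lift of
the origin. These sets are open and disjoint. Both are nonempty, the second
because $\omega'$ has a nonzero period. Every other point lies on the
stable manifold of one of countably many lifted saddles, and these
manifolds have codimension at least two. By transversality, some path from
$B_1$ to $B_2$ avoids them all. Such a path lies in $B_1\cup B_2$,
contradicting the connectedness of an interval.
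\end{proof}

\paragraph{From the index to positivity.} Take $z=(0,z_1,\dots,z_n)$ from
Lemma \ref{lpass} and define the Hermitian matrices
\[
X_{ij}=1+\bar z_iz_j,\qquad Y_{ij}=K_{ij}/X_{ij},\qquad
Z_{ij}=K_{ij}/X_{ij}^2 .
\]
Then $K=X\circ Y$, the matrix $X$ is positive of rank two, and the vectors
$\1,z$ are independent. So the next lemma proves Theorem \ref{tsplit}.

\begin{lemma}\label{lpos}
The matrix $Y$ is positive, and $Y\1=Yz=0$.
\end{lemma}

\begin{proof}
First we release $z_0$. Rotating all the $b_i$ by a unitary which depends
smoothly on $[b_0]$ and moves it to $[(1,0)]$ gives a local retraction onto
$M$ that preserves $F$. Hence $z$ is a critical point of \eqref{eF} as a
function of all $N$ variables, and its index is still at most one.

Below, vectors are multiplied componentwise and $A[\xi]=\xi^*A\xi$. The
equations $\partial F/\partial\bar z_i=0$ say that $Yz=0$. Since
$0=K\1=Y\1+\bar z\,(Yz)$, also $Y\1=0$. Next, $Y=X\circ Z$ means that
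\begin{equation}\label{eYZ}
Y\xi=Z\xi+\bar z\,Z(z\xi),\qquad Y[\xi]=Z[\xi]+Z[z\xi].
\end{equation}
Put $\mu=Z(z^2)$. Taking $\xi=z$ and then $\xi=\1$ in \eqref{eYZ} gives
\begin{equation}\label{emu}
Zz=-\bar z\mu,\qquad Z\1=\bar z^2\mu .
\end{equation}
Expanding the logarithms, we find that the second-order term of $F(z+\xi)$
is
\[
Q(\xi)=Z[\xi]-\re\sum_i\bar\mu_i\xi_i^2 .
\]
The form $Q$ is nonnegative on a real hyperplane. That hyperplane contains
a complex one, on which $2Z[\xi]=Q(\xi)+Q(i\xi)\ge0$. So $Z$ has at most
one negative eigenvalue, and $Z\oplus Z$ has at most two.

Suppose that $Y[w]<0$ for some $w$. The space $E=\spn(\1,z,w)$ has
dimension three, and $Y$ is nonpositive on it. Choose a nonzero $c\in E$
such that $(c,zc)$ is orthogonal to the negative eigenvectors of
$Z\oplus Z$. Since $Z[c]+Z[zc]=Y[c]\le0$, we get $Zc=Z(zc)=0$ and
$Y[c]=0$. The last equality forces $c=\alpha\1+\beta z$ with
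$(\alpha,\beta)\ne(0,0)$. By \eqref{emu},
\[
0=Z(zc)=(\beta\1-\alpha\bar z)\mu .
\]
Hence either $\mu=0$, or $z$ takes a single value $\zeta$ on the support of
$\mu$.

If $\mu=0$, then $Q=Z[\,\cdot\,]$ has even real index, hence index zero. So
$Z$ is positive, and so is $Y$ by \eqref{eYZ}, a contradiction.

If $\mu\ne0$, put $\eta=(z-\zeta\1)^2$. This vector vanishes on the support
of $\mu$, and \eqref{emu} gives $Z\eta=(1+|\zeta|^2)^2\mu$. In particular
$Z[\eta]=0$. Therefore, uniformly in $\lambda\in\C$,
\[
Q\bigl(\lambda(\eta-\epsilon\mu)\bigr)
=|\lambda|^2\Bigl(-2\epsilon(1+|\zeta|^2)^2\|\mu\|^2+O(\epsilon^2)\Bigr).
\]
For small $\epsilon>0$, the form $Q$ is thus negative definite on a real
plane. This contradicts the bound on the index.
\end{proof}

\paragraph{Arbitrary families.} A linear relation can always be created at
the cost of one qubit. This is the argument by which \cite{cai,lovitz}
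obtain the lower bound in \eqref{eknown}, and we combine it with Theorem
\ref{tsplit}.

\begin{corollary}\label{clower}
If $\dd\ne(d,2)$, any $d+2$ pure states can be made product of type $\dd$.
\end{corollary}

\begin{proof}
Let the vectors be $\psi_1,\dots,\psi_N$ with $N=d+2$, and let $L$ be the
span of the first $N-1$. Write the orthogonal projection of $\psi_N$ onto
$L$ as $\cos\theta\,\phi_N$, where $\phi_N\in L$ and
$\|\phi_N\|=\|\psi_N\|$. Put $c_N=(\cos\theta,\sin\theta)$, and for $i<N$
put $\phi_i=\psi_i$ and $c_i=(1,0)$. The vectors $\phi_i\otimes c_i$ have
the same Gram matrix as the $\psi_i$.

The $\phi_i$ are dependent, so by Theorem \ref{tsplit} they have the Gram
matrix of some $a_i\otimes b_i\in\C^d\otimes\C^2$. The family
$a_i\otimes b_i\otimes c_i$ settles the case $k\ge3$. Moreover the vectors
$b_i\otimes c_i$ span at most three dimensions, since all but one lie in
$\C^2\otimes(1,0)$. This settles the case $d_2\ge3$.
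\end{proof}

\paragraph{An independent check for two qubits.} Yu et al.\ \cite{yu}
report a heuristic optimization which suggests that four linearly dependent
two-qubit states can be absolutely entangled. Theorem \ref{tsplit} excludes
this, so we give a second proof of that case.

For four vectors in $\C^3$, the complex symmetric matrices $S$ with
$\psi_i^TS\psi_i=0$ for all $i$ contain a projective line. Suppose that the
largest singular value is simple along the whole line. The top eigenvectors
of $S^*S$ then form a line bundle $\mathcal L$ over $\CP^1$. By Takagi's
factorization, $(S,x)\mapsto x^TSx$ trivializes
$\mathcal O(-1)\otimes\mathcal L^{2}$. This is impossible, because that
bundle has odd degree. So some $S$ has singular values $1,1,\sin2\theta$,
and in suitable orthonormal coordinates its quadratic form is
$2xy+w^2\sin2\theta$. The isometry
\[
(x,y,w)\mapsto x|01\rangle+y|10\rangle
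+w\bigl(\cos\theta|00\rangle-\sin\theta|11\rangle\bigr)
\]
maps the zeros of this form, and so all four states, to product vectors.

\section{Indivisibility and the threshold}\label{sprime}

We have seen that a family with one linear relation always splits. In this
section we show that a second relation generically prevents every
splitting, whatever the dimensions of the factors.

\paragraph{Prime families.} Call a family of nonzero vectors \dff{prime}
if, in every factorization $K=X\circ Y$ of its Gram matrix into positive
matrices, one factor has rank one.

\begin{theorem}\label{tprime}
For $r\ge2$, almost every family of $r+2$ vectors in $\C^r$ is prime.
\end{theorem}

All the sets below are semialgebraic, and we use the standard properties of
their dimension \cite{bcr}. In particular, taking the closure preserves
dimension, and a map whose nonempty fibres have dimension at least $f$
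lowers dimension by at least $f$.

\paragraph{Almost invariant subspaces.} Let $t\in\C^N$ have distinct
entries, and let it act on $\C^N$ by componentwise multiplication. The
following count uses the usual reduction step for matrix pencils.

\begin{lemma}\label{lcount}
The subspaces $V\subset\C^N$ with $\dim V=p$ and $\dim(V+tV)=p+h$ form a
set of complex dimension at most $h(N-h)$.
\end{lemma}

\begin{proof}
If $h=0$, then $V$ is invariant under $t$, so it is one of finitely many
coordinate subspaces. For $h\ge1$ we use induction on $p$. The space
$V'=\{v\in V:tv\in V\}$ has dimension $p-h$. The space $V''=V'+tV'$ lies in
$V$, so it has dimension $p-h+h'$ with $h'\le h$. Also
$h'\le\dim V'=p-h$. Given $V'$, the space $V$ is determined by the subspace
$V/V''$ of $\C^N/V''$, which has dimension $h-h'$ and codimension $N-p$.
For each $h'$ the total dimension is therefore at most
\[
h'(N-h')+(h-h')(N-h-h')=h(N-h).\qedhere
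\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tprime}]
Put $N=r+2$. For almost every family, $K$ has no zero entry, and $\ker K$
has a basis $u,u'$ with all $u_i\ne0$ and all ratios $t_i=u_i'/u_i$
distinct. After rescaling the vectors, $\ker K=\spn(\1,t)$. The positive
matrices with this kernel form a cone of real dimension $r^2$. The maps from
spanning families to Gram matrices, and from these to their kernels, are
fibre bundles. By Fubini's theorem, it suffices to show for fixed $t$ that
the non-prime matrices without zero entries form a set of dimension less
than $r^2$.

Let $K=X\circ Y$, where $X$ and $Y$ have rank at least two and are the Gram
matrices of $a_i$ and $b_i$. Let $V$ and $W$ be their row spaces. The
relations $\sum a_i\otimes b_i=\sum t_i\,a_i\otimes b_i=0$ give
\[
W\subset(V+tV)^\perp ,
\]
where $\perp$ refers to the bilinear form $\sum v_iw_i$. Put $p=\dim V$,
$p+h=\dim(V+tV)$ and $m=N-p-h$. Then $p,m\ge2$.

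Fix $p$ and $h$, and consider all pairs $(X,Y)$ of positive matrices
without zero entries whose row spaces satisfy these conditions. By Lemma
\ref{lcount}, $V$ depends on at most $2h(N-h)$ real parameters. Given $V$,
the matrix $X$ depends on $p^2$ parameters and $Y$ on at most $m^2$.

The group $(\C^\times)^N$ acts on these pairs by
\[
X_{ij}\mapsto\bar\lambda_i\lambda_jX_{ij},\qquad
Y_{ij}\mapsto Y_{ij}/(\bar\lambda_i\lambda_j),
\]
and preserves $X\circ Y$. Only constant phases fix a pair, so each orbit
has dimension $2N-1$. Using $N=p+h+m$, we find that the products $X\circ Y$
form a set of dimension at most
\[
2h(N-h)+p^2+m^2-(2N-1)=r^2-2(p-1)(m-1)-(h-1)^2 .
\]
This is less than $r^2$, and there are finitely many choices of $p$ and
$h$.
\end{proof}

\paragraph{The threshold.} We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $\dd\ne(d,2)$. Corollary \ref{clower} gives $\nu(\dd)\ge d+3$. Take
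$N\ge d+3$ generic vectors in a subspace of $\hhh$ of dimension $d+1$. Any
$d+3$ of them span that subspace and are prime, by Theorem \ref{tprime}.
Suppose that their Gram matrix has the form \eqref{egram}. If two of the
$X_l$ had rank at least two, then one of them and the product of all the
remaining factors would contradict primality. So all factors but one have
rank one, and $\rank K\le d$. This contradicts $\rank K=d+1$.

For $\dd=(d,2)$ the value $d+2$ is \eqref{eknown}, and only the second
assertion needs proof. As in \cite{cai}, we use nearly parallel states. Fix
a unit vector $e$ and vectors $v_1,\dots,v_N\perp e$, any $d+2$ of which
are affinely independent over $\C$. This is possible because
$2d-1\ge d+1$. We claim that $\psi_i=e+\epsilon v_i$ will do for small
$\epsilon>0$.

Otherwise, along a sequence $\epsilon\to0$, a fixed set of $d+2$ of them is
made product by unitaries $U_\epsilon\to U$. The nonzero product vectors
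form a complex submanifold of dimension $d+1$, which contains $Ue$. Its
tangent space there contains $Ue$, and also the limits $U(v_i-v_j)$ of the
secants $U_\epsilon(\psi_i-\psi_j)/\epsilon$. These vectors span $d+2$
dimensions, a contradiction.
\end{proof}

\paragraph{Two consequences.} Lovitz \cite{lovitz} calls a correlation
matrix $r$-decomposable if it is an entrywise product of correlation
matrices of rank at most $r$. He asks whether all $N\times N$ correlation
matrices are so for $r+2\le N\le2r$, and singles out the case $r=2$, $N=4$.
Corollary \ref{clower} and the first paragraph of the last proof, in which
the number of factors is arbitrary, give the complete answer. \emph{For
$r\ge2$, all $N\times N$ correlation matrices are $r$-decomposable if and
only if $N\le r+2$.}

Absolute entanglement is an open condition, because the unitary group is
compact. Hence for $d_1\ge d_2\ge3$, \emph{a Haar-random set of $N$ pure
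states is absolutely entangled with positive probability if and only if
$N\ge d_1+3$.} The range $d_1+1<N<d_1+d_2$ was left open in \cite{yu}.

\section{Compoundness of mixed states}\label{smixed}

In this section we show that mixed states obey no comparable threshold. A
single state is never absolutely entangled, since its eigenbasis can be
mapped to a product basis. Whether the bound $d+2$ holds for mixed states
is asked in \cite{cai} and recorded as unresolved in \cite{patra}. Put
\[
s=\sum_l(d_l-1),\qquad c=D-1-s,\qquad \tau=D^2-1-\sum_l(d_l^2-1).
\]
Here $s$ and $c$ are the complex dimension and codimension of the manifold
of pure product states, and $\tau$ is the real dimension of the space of
tensor product structures of type $\dd$.

\begin{theorem}\label{tmixed}
If $q\,c(c+1)>\tau$, there is an absolutely entangled set of type $\dd$
consisting of $q$ states of full rank.
\end{theorem}

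We apply the parameter count which Yu et al.\ \cite{yu} use for pure
states, but to whole flags of eigenspaces.

\paragraph{Product flags.} Let $\Phi$ be the closure of the set of complete
flags $\bigl(\spn(x_1,\dots,x_j)\bigr)_j$ generated by bases of product
vectors. Given the $(j-1)$st space of such a flag, the $j$th depends on at
most $\min(s,D-j)$ complex parameters, against $D-j$ for an arbitrary flag.
So $\Phi$ has real codimension at least $2(1+\dots+c)=c(c+1)$ in the flag
manifold.

\begin{lemma}\label{lflag}
Let $e_1,\dots,e_D$ be an orthonormal basis and $0<\epsilon<1$. If
$\rho=\sum_j\epsilon^{j-1}e_je_j^*$ is separable, then the flag of this
basis is within $O(\sqrt\epsilon)$ of $\Phi$, with a constant depending
only on $D$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $\rho=\sum_{m=1}^{D^2}y_my_m^*$ with each
$y_m$ product or zero. In the basis $e_j$, the $D\times D^2$ matrix with
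columns $w_m=\rho^{-1/2}y_m$ has orthonormal rows. Apply Gaussian
elimination row by row, taking the largest entry of each reduced row as its
pivot. A reduced row is the original row plus a combination of earlier
ones, so it has norm at least $1$. Hence each pivot has modulus at least
$1/D$. Renumber the columns so that the pivot columns come first, in order.

The leading $j\times j$ minor now has modulus at least $D^{-j}$, and all
entries have modulus at most $1$. So $\spn(w_1,\dots,w_j)$ is the graph
over $\spn(e_1,\dots,e_j)$ of a matrix $(B_{ab})_{a>j\ge b}$ bounded in
terms of $D$. Applying $\rho^{1/2}$, we see that $\spn(y_1,\dots,y_j)$ is
the graph of the matrix with entries
$\epsilon^{(a-b)/2}B_{ab}=O(\sqrt\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmixed}]
The set $\Phi$ is invariant under local unitaries. So the $q$-tuples of
flags which some unitary moves into $\Phi^q$ form a set of dimension at
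most $\tau+q\dim\Phi$. By hypothesis this set has positive codimension.
Choose a tuple outside it, and form the $q$ states with these eigenflags
and with eigenvalues proportional to $1,\epsilon,\dots,\epsilon^{D-1}$.
Suppose that, along a sequence $\epsilon\to0$, unitaries $U_\epsilon$ made
them all separable. By Lemma \ref{lflag}, any limit point of the
$U_\epsilon$ would move the tuple into $\Phi^q$, a contradiction.
\end{proof}

\paragraph{Two states suffice.} For two parties the hypothesis reads
\[
q\bigl((d_1-1)(d_2-1)+1\bigr)>(d_1+1)(d_2+1).
\]
It holds with $q=4$ whenever $D\ge8$, so the bound $d+2$ fails for mixed
states in all those types. It holds with $q=2$ whenever
$(d_1-3)(d_2-3)>6$, for instance on $\C^6\otimes\C^6$.

It also holds with $q=2$ for $k\ge4$ qubits. For $k=4$ it reads $264>243$,
and for $k\ge5$ we have $2c^2>D^2$. In all the cases with $q=2$, the least
size of an absolutely entangled set of mixed states is exactly two.

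\section{Compoundness from a Lie-algebraic perspective}\label{sloci}

So far we have asked whether a compatible structure exists. We now ask
whether there is a finest one. Here a \dff{tensor product structure} (TPS)
is the collection of algebras $\End\hhh_l$ given by a factorization
$\hhh=\bigotimes_l\hhh_l$, and a single factor is allowed. A
\dff{coarse-graining} is obtained by grouping factors. A TPS is
\dff{compatible} with a set $\avl$ of states if each of them is a product
state with respect to it.

\paragraph{Two obstructions.} In \cite{rz} structures are joined by
intersecting their algebras, and the intersections need not form a TPS.
Indeed a finest compatible TPS may fail to exist. The maximally mixed state
is product in every TPS. Excluding common invariant subspaces is not enough
either. The pure states
\[
(1,t,\dots,t^5)\cong(1,t)\otimes(1,t^2,t^4)\cong(1,t^3)\otimes(1,t,t^2),
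\qquad t\in\C,
\]
have no such subspace, yet they are product in two different structures,
neither of which can be refined. So neither hypothesis of the next theorem
can be dropped.

\paragraph{Recovering the loci.} Call $\avl$ \dff{irreducible} if its
density matrices have no common invariant subspace other than $0$ and
$\hhh$. Call a state \dff{faithful} if it has full rank.

\begin{theorem}\label{tloci}
Let $\avl$ be an irreducible set of faithful states. Let $\lie$ be the real
Lie algebra generated by the traceless parts of $i\log\rho$ for
$\rho\in\avl$. Then $\lie$ is semisimple, and the unital complex algebras
generated by its simple ideals form a TPS $\mps_\avl$. A TPS is compatible
with $\avl$ if and only if it is a coarse-graining of $\mps_\avl$.
\end{theorem}

The factorization of an irreducible representation along simple ideals is
classical, and the passage from commuting algebras to a TPS is that of
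\cite{zanardi,zll}. What the theorem adds is that the states themselves
supply the algebras, and that no other structure is compatible.

\begin{proof}
The algebra $\lie\subset\su(\hhh)$ is compact and acts irreducibly. By
Schur's lemma its centre is scalar and traceless, hence zero. So $\lie$ is
a direct sum of simple ideals $\lie_l$. The $*$-algebras $\aaa_l$ which
they generate commute with each other and together generate $\End\hhh$.
Each therefore has trivial centre, and they form a TPS. Every $\log\rho$ is
a sum of Hermitian elements of the $\aaa_l$, so this TPS and its
coarse-grainings are compatible.

Conversely, let all the states be product for $\hhh=A\otimes B$. Then
$\lie\subset\su(A)\oplus\su(B)$, and the two projections $\pi_A,\pi_B$ are
homomorphisms. Let $x_\alpha$ be a basis of $\lie_l$ which is orthonormal
for an invariant inner product. The tensor $\sum x_\alpha\otimes x_\alpha$
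is invariant under $\lie$, so
\[
\Omega=\sum_\alpha\pi_A(x_\alpha)\otimes\pi_B(x_\alpha)
\]
commutes with $\lie$. Being traceless, $\Omega$ vanishes. If both
projections were nonzero on the simple algebra $\lie_l$, both would be
injective on it, and $\Omega$ would not vanish. Hence $\lie_l$ lies in
$\su(A)$ or in $\su(B)$.

Now let $\{\bbb_j\}$ be any compatible TPS. Each $\lie_l$ has a nonzero
projection to some $\bbb_j$. Applying the above to the cut between $\bbb_j$
and the rest gives $\aaa_l\subset\bbb_j$. The $\aaa_l$ generate $\End\hhh$,
so by comparing dimensions, each $\bbb_j$ is generated by the $\aaa_l$
which it contains.
\end{proof}

Every TPS arises in this way from just two states. Take faithful states
$\rho=\bigotimes\rho_l$ and $\sigma=\bigotimes\sigma_l$ with generic
factors. Then $\rho$ has simple spectrum, and $\sigma$ has no zero entry in
the eigenbasis of $\rho$, so the pair is irreducible. No factor can be
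split further, since four distinct eigenvalues of some $\rho_l$ would then
satisfy $\lambda_1\lambda_2=\lambda_3\lambda_4$. By contrast, a single
Hermitian operator does not determine a nontrivial TPS \cite{stoica}.

We end with what remains open. Theorem \ref{tsplit} is an existence
statement, and we have no bound on the cost of finding the factorization.
Theorem \ref{tmixed} does not determine the least size of a mixed
absolutely entangled set in small dimensions. In particular, it does not
decide whether two or three mixed states of two qubits can form one
\cite{patra}.

\end{document}
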